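\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\vep}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sgn}{\operatorname{Sgn}}
\newcommand{\PGL}{\operatorname{PGL}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

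\title{On the Exponentiation of Low-Dimensional\\ Cocycle Matched Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vaes and Vainerman classified the cocycle matched pairs of real Lie algebras of
dimension $1+1$ and $2+1$ and exponentiated them to cocycle matched pairs of Lie
groups, which yield locally compact quantum groups. We give a short,
self-contained proof of their theorem. The classification is reduced to two
scalar equations, the matched pairs of groups are read off from orbits on a
line, and the cocycles come from one integral formula, with no principal values
and no definite integral to evaluate. We also correct the original list in two
places, and we reach every real value of the cocycle parameter in the two cases
where the original construction gives a discrete set of values.
\end{abstract}

\section{Introduction}

This paper is concerned with locally compact (l.c.) quantum groups \cite{KV}
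that are built from a pair of Lie groups. The construction in question, the
cocycle bicrossed product, was found by G.I.~Kac \cite{Kac} for finite groups.
It was carried over to l.c.\ groups by S.~Majid \cite{Maj} and by S.~Baaj and
G.~Skandalis \cite{BS}, and received its general form from S.~Vaes and
L.~Vainerman \cite{VV1}. Its input is a matched pair of groups together with
cocycles. Such data are much easier to find for Lie algebras, and two problems
then arise: to exponentiate the matched pair, for which simply connected groups
may be unsuitable, and to exponentiate the cocycles, although the mutual actions
of the groups may have singularities.

The main theorem of Vaes and Vainerman's paper \cite{VV2} deals with both
problems in dimensions $1+1$ and $2+1$. It consists of three statements:
\begin{enumerate}
\item The matched pairs of real Lie algebras are classified, and each has an
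exponentiation with at most two connected components (\cite{VV2}, Theorem~5.1).
\item The group of extensions of each pair is determined; it is $0$ or $\R$
(\cite{VV2}, Proposition~6.2).
\item When this group is $\R$, there is an exponentiation with a family of
cocycles, indexed by $\Z$ for two of the pairs and by $\R$ for all others
(\cite{VV2}, Proposition~6.3).
\end{enumerate}
We prove all three. The printed classification needs two corrections
(Remark~\ref{rem.list}), and in the third statement we obtain, in addition, a
family indexed by $\R$ for every pair. The separate results of \cite{VV2} on
higher dimensions and on normal quantum subgroups are not discussed here.

The proof in \cite{VV2}, surveyed in \cite{Vai}, goes through a structure theory
in dimension $n+1$, which involves the Levi decomposition and a construction of
disconnected closed subgroups. The mutual actions are then computed in
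coordinates. Cocycles are found case by case as integrals along the
one-dimensional group, following \cite{VV1}, Section~5.5. In the hardest cases
these are principal values, and their periods have to be calculated. Later,
Baaj, Skandalis and Vaes \cite{BSV} computed the groups of extensions of the
matched pairs of groups, using a measurable Kac exact sequence and results of
Moore and Wigner. Other formulas for cocycles on matched pairs of Lie groups are
given in \cite{KPC}.

Our argument uses only basic Lie theory and Cauchy's theorem. Apart from one
covering, the groups are essentially those of \cite{VV2}, and the idea of
integrating along the one-dimensional factor is that of \cite{VV1}. The saving
comes from working on the line $G/G_1$, so that the mutual actions never have to
be computed. We write the cocycle equations in homogeneous form, a variant of
the equivariant picture of \cite{BSV}, Section~3.3. They are then solved by the
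integral of a product of two $1$-cocycles, as in the Bott--Thurston cocycle
\cite{Bott}. When the integrand has poles, we move the path into the upper
half-plane. Integrals $\int \log F\, d\log H$ taken modulo the ambiguity of the
logarithm are classical \cite{Del}, as is the role of the dilogarithm in the
cohomology of $\operatorname{SL}_2$ \cite{Dup}; we use no results from these
theories.

Section~2 fixes the definitions. Section~3 contains the classification and the
exponentiation of the matched pairs, and Section~4 does the same for the
cocycles.

\section{Preliminaries}

All Lie algebras and Lie groups are real, and Lie groups are second countable.
The definitions below are those of \cite{VV2}.

\subsubsection*{Matched pairs of Lie algebras}
A \emph{matched pair of dimension $n+1$} is a Lie algebra $\lieg$ which is the
vector space direct sum of a subalgebra $\lieg_1$ of dimension $n$ and a line
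$\lieg_2=\R A$. Isomorphisms are required to respect both summands. We define
linear maps $\be:\lieg_1\to\lieg_1$ and $\chi:\lieg_1\to\R$ by
\[ [Z,A]=\be(Z)+\chi(Z)A \qquad (Z\in\lieg_1). \]
The Jacobi identity for $X,Y\in\lieg_1$ and $A$ says that $\chi([X,Y])=0$ and
\begin{equation}\label{eq.jacobi}
\be([X,Y])=[X,\be(Y)]+[\be(X),Y]+\chi(Y)\be(X)-\chi(X)\be(Y).
\end{equation}
Conversely, any such $\be$ and $\chi$ define a matched pair. Replacing $A$ by
$vA$ replaces $\be$ by $v\be$ and does not affect $\chi$.

\subsubsection*{Matched pairs of Lie groups}
Closed subgroups $G_1,G_2$ of a Lie group $G$ form a \emph{matched pair} if
$G_1\cap G_2=\{e\}$ and $G\setminus G_1G_2$ is a null set. This pair is an
\emph{exponentiation} of the corresponding pair of Lie algebras. We say that it
has at most two components if this is true of each of $G$, $G_1$ and $G_2$.

\begin{lemma}\label{lem.orbit}
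Let $G$ act transitively on a one-dimensional manifold $M$, and let $G_1$ be the
stabilizer of $o\in M$. Let $G_2$ be a closed subgroup such that $s\mapsto so$
is injective on $G_2$ and the orbit $O=G_2\,o$ has finite complement. Then
$(G_1,G_2)$ is a matched pair.
\end{lemma}
\begin{proof}
Injectivity gives $G_1\cap G_2=\{e\}$. The complement of
$G_2G_1=(G_1G_2)^{-1}$ is a finite union of cosets of $G_1$, and these have
codimension one.
\end{proof}

\subsubsection*{Cocycles}
In all our matched pairs $G_2$ is abelian. The mutual actions are defined almost
everywhere by
\[ gs=\al_g(s)\,\be_s(g),\qquad g,\be_s(g)\in G_1,\quad s,\al_g(s)\in G_2. \]
In general one considers pairs of cocycles $(\cU,\cV)$, but $\cV=1$ will
suffice. A \emph{cocycle} is then a measurable map
$\cU:G_1\times G_1\times G_2\to\T$ such that, almost everywhere,
\begin{align}
\cU(g,h,\al_k(s))\;\cU(gh,k,s)&=\cU(h,k,s)\;\cU(g,hk,s),\label{eq.coc1}\\
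\cU(g,h,s)\;\cU(\be_{\al_h(s)}(g),\be_s(h),t)&=\cU(g,h,st).\label{eq.coc2}
\end{align}

For Lie algebras in dimension $n+1$ with $n\le2$, a cocycle is an arbitrary
antisymmetric bilinear form on $\lieg_1$: the cocycle equation (\cite{Mas};
\cite{VV2}, Section~6) is alternating in three elements of $\lieg_1$, so it
imposes no condition. The \emph{group of extensions} is the quotient of this
space by the forms
\begin{equation}\label{eq.cobound}
(X,Y)\mapsto\rho\bigl([X,Y]+\chi(X)Y-\chi(Y)X\bigr),\qquad\rho\in\lieg_1^*.
\end{equation}
Let $X,Y$ be a basis of $\lieg_1$, and identify a form with its value $\lambda$
at $(X,Y)$. A cocycle $\cU$ \emph{exponentiates} $\lambda$ if it is smooth near
$(e,e,e)$ and
\begin{equation}\label{eq.inf}
-i\,(X_e\otimes Y_e\otimes A_e-Y_e\otimes X_e\otimes A_e)(\cU)=\lambda,
\end{equation}
where $Z_e$ is the derivative at $e$ in the direction $Z$.

\section{Classification and exponentiation of matched pairs in dimensions
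$1+1$ and $2+1$}

We keep the numbering of the cases used in \cite{VV2}.

\begin{theorem}\label{thm.pairs}
In dimension $1+1$ there are exactly four isomorphism classes of matched pairs
of Lie algebras. With $\lieg_1=\R X$, they are given by $\chi(X)\in\{0,1\}$ and
$\be(X)\in\{0,X\}$.

In dimension $2+1$ every matched pair is isomorphic to exactly one of the
following, where $X,Y$ is a basis of $\lieg_1$ and $\chi(Y)=0$.
\[
\begin{array}{c|c|c|c|c|l}
\text{\rm Case}&\chi(X)&[X,Y]&\be(X)&\be(Y)&\text{\rm Parameters}\\ \hline
1.1&0&0&0&0&\\
1.2&0&Y&0&0&\\
2.1&0&0&X&rY&-1\le r\le1\\
2.2&0&0&X+Y&Y&\\
2.3&0&0&Y&0&\\
2.4&0&Y&Y&0&\\
2.5&0&Y&0&Y&\\
2.6&0&0&rX+Y&-X+rY&r\ge0\\ \hline
3&1&dY&0&0&d\in\R\\
4.1&1&dY&X+bY&dY&b=0,\ d\in\R,\ \text{\rm or}\ b=d=1\\
4.2&1&dY&Y&0&d\in\R\\ \hline
4.3&1&-Y&aY&X&a=1,0,-1
\end{array}
\]
In both dimensions, each matched pair has an exponentiation with at most two
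components.
\end{theorem}

\begin{proof}
\emph{Part 1: the classification.} In dimension $1+1$ it suffices to rescale $X$
and $A$; whether $\chi$ or $\be$ vanishes does not depend on these choices.

In dimension $2+1$, since $\chi$ vanishes on $[\lieg_1,\lieg_1]$, there is a
basis with $[X,Y]=dY$, $\chi(Y)=0$ and $\chi(X)=\vep\in\{0,1\}$. Write
$\be(X)=pX+qY$ and $\be(Y)=rX+r'Y$. Equation~\eqref{eq.jacobi} becomes
$(d+\vep)\be(Y)=d(p+r')Y$, that is,
\begin{equation}\label{eq.two}
(d+\vep)\,r=0,\qquad \vep r'=dp.
\end{equation}

If $\vep=d=0$, then $\be$ is an arbitrary matrix, taken up to similarity and a
non-zero factor. The real Jordan form gives cases 1.1, 2.1, 2.2, 2.3 and 2.6.

If $\vep=0$ and $d\ne0$, we rescale $X$ so that $d=1$. By \eqref{eq.two},
$p=r=0$. When $r'\neq0$, we remove $q$ by passing to $X-(q/r')Y$. After
rescaling $A$ we obtain cases 1.2, 2.4 and 2.5, in which $\be$ is respectively
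zero, non-zero nilpotent, and not nilpotent.

Let $\vep=1$, so that $r'=dp$. The possible new bases are $X+tY$, $uY$, $vA$
with $uv\ne0$. They change neither $d$ nor the condition $r=0$, which says that
$\be$ preserves $\Ker\chi$. If $r=0$, their effect is
\[ (p,q)\mapsto\Bigl(vp,\ \frac vu\bigl(q+(d-1)pt\bigr)\Bigr). \]
The orbits are represented by $(0,0)$, $(0,1)$, $(1,0)$ and, only when $d=1$,
the further point $(1,1)$. These are cases 3, 4.2 and 4.1.

If $\vep=1$ and $r\ne0$, then $d=-1$. Rescale $A$ so that $r=1$, and take
$\be(Y)$ as the new $X$. Then $r'=0$, hence $p=0$ and $\be(X)=aY$. Passing to
$uY$ and $A/u$ divides $a$ by $u^2$, and the sign of $a=-\det\be$ is an
invariant. This is case 4.3.

\medskip
\emph{Part 2: exponentiation when $\chi=0$.} Here $\lieg_1$ is an ideal. We take
$G_1$ connected and simply connected, $G_2=\R$ and $G=G_1\rtimes\R$.

\medskip
\emph{Part 3: the affine cases 3, 4.1 and 4.2.} Here $p\in\{0,1\}$ and
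$\be(Y)=dpY$. The element $B=A+pX$ satisfies $[X,B]=B+qY$ and $[Y,B]=0$. So
$V=\R B\oplus\R Y$ is an abelian ideal. Put $D=\ad X|_V$, and let $G$ be the
group of affine maps of $V$ of the form
\[ \xi\mapsto u^D\xi+w,\qquad u^D:=\Sgn(u)\exp\bigl((\log|u|)D\bigr),\qquad
u\in\R\setminus\{0\},\ w\in V. \]
It has Lie algebra $\lieg$ and two components. Use coordinates $\xi=zB+yY$. Then
$G$ acts on $M=V/\R Y=\R$ by the maps $z\mapsto uz+\text{const}$. The stabilizer
$G_1$ of $o=0$ is given by $w\in\R Y$. It has Lie algebra $\lieg_1$ and two
components.

If $p=0$, then $A=B$, and we let $G_2$ be the group of translations along $\R B$.
It acts simply transitively on $M$.

If $p=1$, then $q=0$ or $d=1$, so $w_0=B-qY$ satisfies $Dw_0=B$. Let
$G_2\cong\R\setminus\{0\}$ be the stabilizer of $w_0$. It consists of the maps
$\xi\mapsto u^D(\xi-w_0)+w_0$, and its Lie algebra is spanned by $X-Dw_0=-A$.
The element with parameter $u$ sends $o$ to $1-u$.

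Lemma~\ref{lem.orbit} applies for both values of $p$. The same construction with
$Y$ omitted covers dimension $1+1$ with $\chi\ne0$.

\medskip
\emph{Part 4: the projective case 4.3.} The relations $[X,Y]=-Y$,
$[X,A]=aY+A$ and $[Y,A]=X$ hold for
\[
X=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
Y=\begin{pmatrix}0&0\\-1&0\end{pmatrix},\qquad
A=\frac12\begin{pmatrix}0&1\\a&0\end{pmatrix}.
\]
Let $G=\PGL_2(\R)$ act on $M=\R\cup\{\infty\}$ by M\"obius transformations. The
stabilizer $G_1$ of $o=0$ is the lower triangular subgroup, with Lie algebra
$\lieg_1$. Both $G$ and $G_1$ have two components. The classes of the matrices
\[ \begin{pmatrix}u&v\\av&u\end{pmatrix},\qquad u^2\ne av^2, \]
form a closed abelian subgroup $G_2$ with Lie algebra $\R A$. Such a matrix
sends $o$ to $v/u$. Thus $s\mapsto so$ identifies $G_2$ with the circle $M$
minus at most two points. So $G_2$ has at most two components and
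Lemma~\ref{lem.orbit} applies.
\end{proof}

\begin{remark}\label{rem.list}
The table differs from \cite{VV2}, Theorem~5.1, in two places. Case 2.6, where
$\be$ has no real eigenvalue, is missing there. For $r=0$ it is the Lie algebra
of motions of the plane, split into translations and rotations. Secondly, case
4.1 with $d=1$ is listed there with a parameter $b\in\R$. Replacing $Y$ by $bY$
shows that all $b\ne0$ give isomorphic pairs. In particular,
Theorem~\ref{thm.pairs} exponentiates every pair of the original list.
\end{remark}

\section{Cocycles in low dimensions and their exponentiation}

\begin{proposition}\label{prop.ext}
The group of extensions is $\R$, with coordinate $\lambda$, in cases 1.1, 2.1,
2.2, 2.3, 2.6 and 4.3, and in cases 3, 4.1 and 4.2 with $d=-1$. For all other
matched pairs of Theorem~\ref{thm.pairs} it is zero.
\end{proposition}
\begin{proof}
In dimension $1+1$ there is no non-zero antisymmetric form. In dimension $2+1$,
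with $[X,Y]=dY$, the form \eqref{eq.cobound} has the value $(d+\chi(X))\rho(Y)$.
So the quotient is $\R$ if $d+\chi(X)=0$, and zero otherwise.
\end{proof}

The next lemma removes the mutual actions from the cocycle equations.

\begin{lemma}\label{lem.hom}
In the setting of Lemma~\ref{lem.orbit}, with $G_2$ abelian, let
$C(x_0,x_1,x_2;m,m')$ be a real Borel function, defined for $x_0,x_1,x_2\in G$
and $m,m'\in x_0O\cap x_1O\cap x_2O$. Suppose that, wherever the terms are
defined,
\begin{enumerate}
\item[\rm(i)] $C$ depends on each $x_j$ only through $x_jG_2$, and is invariant
under the action of $G$ on all five arguments together;
\item[\rm(ii)] $C(\,\cdot\,;m,m')+C(\,\cdot\,;m',m'')=C(\,\cdot\,;m,m'')$;
\item[\rm(iii)] $C(x_0,x_1,x_2;\cdot\,)+C(x_0,x_2,x_3;\cdot\,)
=C(x_1,x_2,x_3;\cdot\,)+C(x_0,x_1,x_3;\cdot\,)$.
\end{enumerate}
Put $c(g,h,s)=C(e,g,gh;o,ghso)$. Then $\exp(i\lambda c)$ is a cocycle for every
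$\lambda\in\R$.
\end{lemma}
\begin{proof}
Fix $g,h,k\in G_1$. Each translate of $O$ has finite complement, and the
translates by $G_1$ contain $o$. So all expressions below are defined for all
but finitely many $s$ and, given $s$, for all but finitely many $t$.

Apply (iii) to $(e,g,gh,ghk)$ with $m=o$ and $m'=ghkso$. Because
$\al_k(s)o=kso$, the left side is $c(g,h,\al_k(s))+c(gh,k,s)$. Translating the
first term on the right by $g^{-1}$, we see that the right side is
$c(h,k,s)+c(g,hk,s)$. This proves \eqref{eq.coc1}.

Next write $hs=s'h'$ and $gs'=s''g'$, where $s',s''\in G_2$, $h'=\be_s(h)$ and
$g'=\be_{\al_h(s)}(g)$. Then $s''g'h'=ghs$ and $s''o=ghso$. Translating by $s''$
and using (i), we get
\[ c(g',h',t)=C(s'',gs',ghs;\,ghso,ghsto)=C(e,g,gh;\,ghso,ghsto). \]
By (ii), adding $c(g,h,s)$ gives $c(g,h,st)$. This proves \eqref{eq.coc2}.
\end{proof}

\begin{theorem}\label{thm.coc}
Every matched pair of Theorem~\ref{thm.pairs} with group of extensions $\R$ has
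an exponentiation on which each $\lambda\in\R$ is exponentiated by a cocycle.
It can be chosen with at most two components, except possibly in case 4.3 with
$a=0,1$. In these two cases, each $\lambda\in\frac1\pi\Z$ is also exponentiated
on a matched pair with at most two components, namely the one in $\PGL_2(\R)$.
\end{theorem}

\begin{proof}
Suppose first that $\chi=0$. Then $G_1=\R^2$, the action $\al$ is trivial, and
$(\be_s)$ is a one-parameter group of linear maps. Put
\[ \cU(g,h,s)=\exp\Bigl(\frac{i\lambda}2\int_0^s
\det\bigl(\be_t(g),\be_t(h)\bigr)\,dt\Bigr). \]
Bilinearity in $(g,h)$ gives \eqref{eq.coc1}, additivity of the integral gives
\eqref{eq.coc2}, and $\det(X,Y)=1$ gives \eqref{eq.inf}. From now on
$\chi(X)=1$ and $[X,Y]=-Y$.

\medskip
\emph{Part 1: the formula.} Call a family $f(x_0,x_1)$ of functions or of
$1$-forms a \emph{$1$-cocycle} if it depends only on the cosets $x_jG_2$ and
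\[ f(x_0,x_1)+f(x_1,x_2)=f(x_0,x_2),\qquad f(xx_0,xx_1)=x_*f(x_0,x_1) \]
for all $x,x_j\in G$. Given a $1$-cocycle $f$ of functions and a $1$-cocycle
$\eta$ of $1$-forms, we put
\begin{equation}\label{eq.formula}
C(x_0,x_1,x_2;m,m')=\Re\int_m^{m'}f(x_0,x_1)\,\eta(x_1,x_2).
\end{equation}
As soon as the integral converges and its real part is independent of the path,
Lemma~\ref{lem.hom} applies. Indeed, (i) is a change of variables and (ii) is
additivity of the integral. With $f_{jk}=f(x_j,x_k)$ and
$\eta_{jk}=\eta(x_j,x_k)$, both sides of (iii) have the integrand
$f_{01}\eta_{12}+f_{01}\eta_{23}+f_{12}\eta_{23}$.

\medskip
\emph{Part 2: the choice of $f$ and $\eta$.} For $Z\in\lieg$, let $Z_M$ be the
vector field on $M$ generating the action of $\exp(tZ)$. For $x\in G$ put
$A_x=x_*A_M=(\Ad(x)A)_M$. Since $G_2$ is abelian, $A_x$ depends only on $xG_2$.
Since $A_M(o)\neq0$, it follows that $A_x$ has no zero on $xO$. In every case,
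$f(x_0,x_1)$ will be a logarithm of $A_{x_1}/A_{x_0}$ or of its absolute value.

\smallskip
(a) \emph{The affine cases.} Here $M=\R$ and we integrate along $M$. The vector
fields $A_x$ are affine, so $f(x_0,x_1)=\log|A_{x_1}/A_{x_0}|$ is locally
integrable. The group $G_2$ preserves the line $\R B\subset V$. This is clear
for $p=0$; for $p=1$ we have $q=0$, so that $w_0=B$ and $u^DB=uB$. The line
$x(\R B)$ is the graph $y=\varphi_x(z)$ of an affine function, and we put
\[ \eta(x_0,x_1)=(\varphi_{x_1}-\varphi_{x_0})\,dz. \]
Because $u^DY=u^{-1}Y$, an element of $G$ multiplies vertical differences by
$u^{-1}$ and $dz$ by $u$. So $\eta$ is a $1$-cocycle.

\smallskip
(b) \emph{Case 4.3 with $a=-1$.} In case 4.3 we have
$A_M=\frac12(1-az^2)\partial_z$, which for $a=-1$ has no zero on the circle.
Replace $G$ by the connected, simply connected group of $\lieg$, and $M$ by its
universal cover, a line, to which the action lifts. Let $G_1$ be the stabilizer
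of a lift of $o$. Now $G_2=\exp(\R A)$ acts simply transitively on $M$. It is the
image of a continuous section of $G\to M$, hence closed, and $G$ is homeomorphic
to $G_2\times G_1$. So we have a matched pair of connected groups. We take
$f(x_0,x_1)=\log|A_{x_1}/A_{x_0}|$ and $\eta=df$, which are smooth, and
integrate along $M$.

\smallskip
(c) \emph{Case 4.3 with $a=0,1$.} Now all zeros of $A_M$ on the Riemann sphere
lie on $M$. So $F_x=A_x/A_e$ is a real rational function without zeros or poles
in $\C\setminus\R$. Let $\tilde G$ be the set of pairs $(x,\ell)$, where
$x\in G$ and $\ell$ is a holomorphic logarithm of $F_x$ on $\C\setminus\R$ with
$\ell(\bar z)=\overline{\ell(z)}$. Since $F_{xx'}=F_x\cdot(F_{x'}\circ x^{-1})$,
this is a group under
\[ (x,\ell)(x',\ell')=(xx',\ \ell+\ell'\circ x^{-1}). \]
The function $\ell$ is determined by $\ell(i)$, which can be any logarithm of
$F_x(i)$. Hence $\tilde G$ is a covering group of $G$ with kernel $\Z$. Let
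$\tilde G_1$ be the preimage of $G_1$, and embed $G_2$ as the closed subgroup of
pairs $(s,0)$. By Lemma~\ref{lem.orbit}, applied with the same $M$ and $O$, the
pair $(\tilde G_1,G_2)$ is again an exponentiation. On $\tilde G$ we have the
$1$-cocycles
\[ f\bigl((x_0,\ell_0),(x_1,\ell_1)\bigr)=\ell_1-\ell_0,\qquad\eta=df. \]

In \eqref{eq.formula} we go from $m$ to $m'$ through the upper or the lower
half-plane. The integrand is holomorphic there and continues holomorphically to
neighbourhoods of $m$ and $m'$, where no $A_{x_j}$ vanishes. By Cauchy's theorem
the integral depends only on the half-plane, and it is additive in the
endpoints. The two half-planes, which $G$ preserves or exchanges, give complex
conjugate values. So the real part is independent of the path.

\medskip
\emph{Part 3: the derivative.} We now have a cocycle $\cU=\exp(i\lambda c)$ for
every $\lambda\in\R$. For $(g,h,s)$ near the unit, in all three cases,
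\[ c(g,h,s)=\int_o^{ghso}\log|A_g/A_e|\;\,g_*\eta(e,h), \]
where the integral is over a short real interval free of singularities. So $c$
is smooth near the unit. Take $g=\exp(t_1Z)$, $h=\exp(t_2Z')$ and $s=\exp(t_3A)$
with $Z,Z'\in\lieg_1$. The logarithm, the form and the length of the interval
vanish for $t_1=0$, $t_2=0$ and $t_3=0$, respectively. Moreover
\[ \log|A_g/A_e|=t_1\,[Z,A]_M/A_M+\text{higher powers of }t_1, \]
and $[Z,A]_M/A_M$ equals $\chi(Z)$ at $o$. Therefore
\[ (Z_e\otimes Z'_e\otimes A_e)(c)=\chi(Z)\,\psi(Z'),\qquad
\psi(Z'):=\frac d{dt}\Big|_{t=0}\bigl\langle\eta(e,\exp tZ'),A_M(o)\bigr\rangle. \]
As $\chi(X)=1$ and $\chi(Y)=0$, Equation~\eqref{eq.inf} follows once
$\psi(Y)=1$. In (a) this holds because $\varphi_{\exp tY}=t$ and
$A_M(o)=\partial_z$. In (b) and (c) we have $[Y,A]=X$, so $\psi(Y)$ is the
derivative of $X_M/A_M=2z/(1-az^2)$ along $A_M(o)=\frac12\partial_z$, which is
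again $1$.

\medskip
\emph{Part 4: descent to $\PGL_2(\R)$ in case} (c). Changing the logarithms
$\ell_j$ leaves $\eta_{12}$ unchanged and, on the upper half-plane, adds a
constant in $2\pi i\Z$ to $f_{01}$. The integral
$\int_m^{m'}\eta_{12}=f_{12}(m')-f_{12}(m)$ is a difference of logarithms of real
numbers, so its imaginary part lies in $\pi\Z$. Hence $C$ changes by an element
of $2\pi^2\Z$.

For $\lambda\in\frac1\pi\Z$, the value $\cU(g,h,s)$ thus depends only on $s$ and
on the images of $g,h$ in $G_1$. The covering $\tilde G\to G$ is a local
isomorphism and intertwines the mutual actions. So $\cU$ defines a cocycle on
$(G_1,G_2)$ which exponentiates $\lambda$.
\end{proof}

\begin{remark}
For $a=0,1$, the cocycles of \cite{VV2} have parameters $4n/\pi$, $n\in\Z$, with
respect to other bases. The changes of basis given in \cite{VV2}, Section~5,
turn this set into $\frac1\pi\Z$ for $a=0$ and $\frac2\pi\Z$ for $a=1$. So
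Part~4 recovers all these values on groups with at most two components. The group
$\tilde G_1$, which we use for the remaining real values, has infinitely many
components.
\end{remark}

Finally we pass to quantum groups. By \cite{VV1}, Theorem~2.13 and Section~4, the
cocycle bicrossed product of a cocycle matched pair of l.c.\ groups is a l.c.\
quantum group. It is assumed there that multiplication is a homeomorphism of
$G_1\times G_2$ onto an open set. This holds for our pairs, since multiplication
is injective and, because $\lieg=\lieg_1\oplus\lieg_2$, a local diffeomorphism.
Using $\cU=1$ when the group of extensions is zero, we obtain the following.

\begin{corollary}
Up to cohomologous cocycles, every cocycle matched pair of real Lie algebras of
dimension $1+1$ or $2+1$ exponentiates to a cocycle matched pair of Lie groups,
and so defines a l.c.\ quantum group.
\end{corollary}

\end{document}
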